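\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbb P}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{center}
{\large\bf A stopping rule for the modified method of characteristics: partial integrability of multidimensional nonlinear systems at all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when an $(M+1)$-dimensional nonlinear system $\bP u_t=f$, where $\bP$ is a spatial differential operator with nondegenerate symbol, reduces to $M$-dimensional systems containing a full set of arbitrary functions. Zenchuk gave a sufficient condition for a reduction of first order. We prove that a reduction of some order exists if and only if the equations share a characteristic direction and a cascade of Laplace type terminates. His condition is termination at step zero. Our main result is a stopping rule: under a condition which is generic for $M\ge2$, the residues of one rational function bound both the number of steps and the order of the reduction. A finite computation therefore decides partial integrability at all orders. The bounds on the order are attained for $M=2$. We also construct nonlinear systems whose lowest reductions have arbitrarily high order.
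\end{abstract}

\section{Introduction}

First order systems whose equations share one principal part can be solved by characteristics in any dimension \cite{CH}. Zenchuk \cite{Z} extended this method to certain systems of the form
\begin{equation}\label{zen}
Lv+\sum_{m=1}^M \hat A^{(m)}Lv_{x_m}=A,\qquad L=\partial_t+\sum_{m=1}^M h^m\partial_{x_m}.
\end{equation}
If their coefficients satisfy a set of compatibility conditions, they reduce to first order PDEs in $x_1,\dots,x_M$ which contain arbitrary functions of $M$ variables, with $t$ a parameter. He called such systems partially integrable. This leaves open whether a system which fails his conditions has a reduction of higher order. Each fixed order can be tested, but there are infinitely many orders.

In two independent variables, reductions of higher order go back to Darboux \cite{G}. For a scalar second order hyperbolic equation they are detected by the Laplace cascade of the linearization \cite{SZ,AK,JA}, and we borrow this idea. In more variables, first order intermediate integrals of Monge--Amp\`ere equations are described in \cite{AAMP}, and characteristic invariants of higher order are studied in \cite{KZ}. For linear operators there are the transformations of Dini \cite{D,T} and the intertwining Laplace transformations \cite{Ga}; neither exists for every operator \cite{Ga}. Tsarev \cite[Sec.~5]{T} pointed out that the methods of Laplace and Dini are not algorithms, because they come with no bound on the number of steps. We do not know of an earlier a priori bound on the order of a reduction of a multidimensional system.

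We obtain such a bound for systems of $N$ equations for $N$ fields,
\begin{equation}\label{sys}
E:=\bP u_t-f=0,\qquad (\bP v)^a=\sum_{i=1}^N\sum_{|\alpha|\le\kappa_i}P^{a\alpha}_i D^\alpha v^i .
\end{equation}
Here $D_m$ is the total derivative in $x_m$, $\alpha$ is a multi-index and $u^i_\alpha=D^\alpha u^i$. A function of $t$, $x$ and finitely many $u^i_\alpha$ is called \emph{spatial}. It has \emph{level} at most $k$ if only derivatives with $|\alpha|\le\kappa_i+k$ occur. The coefficients $P^{a\alpha}_i$ have level zero, and $f$ is an arbitrary spatial vector function. We assume throughout that
\begin{equation}\label{nondeg}
q(\xi):=\det P(\xi)\not\equiv0,\qquad P^a_i(\xi)=\sum_{|\alpha|=\kappa_i}P^{a\alpha}_i\xi^\alpha .
\end{equation}
This class contains all evolution systems and all systems (\ref{zen}) with nondegenerate symbol. The reductions in \cite{Z} have level zero.

Our main result, Theorem 3, is as follows. Suppose that no component of the cone $q=0$ is carried into itself by the characteristic flow. A reduction can then exist only if the residues $m_i$ of an explicit rational function along the irreducible factors $q_i$ of $q$ are nonnegative integers. Put $d=\sum m_i\deg q_i$. If a system (\ref{zen}) has any reduction at all, then its least level satisfies
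\[
d/N\le k_{\min}\le Md ,
\]
and a similar bound holds for (\ref{sys}). For $N=1$, $M=2$ both ends are attained for every $d$. The integrality condition is related to the special integer values of the subprincipal symbol in the linear theory of double characteristics \cite{Tr}.

An example beyond the reach of \cite{Z} is the (2+1)-dimensional system
\begin{equation}\label{nl}
(v_{x_1}+vv_{x_2})_t=0,\qquad (u_{x_1}+vu_{x_2})_t+n\,(v_tu_{x_2}-v_{x_2}u_t)=0,\qquad n=\mathrm{const}.
\end{equation}
It is partially integrable exactly when $n$ is a nonnegative integer, and the order of its lowest reduction then lies between $n+1$ and $2n+1$.

Sec.~\ref{S:gen} develops the cascade and proves the stopping rule. Examples, including those which attain the bounds, are collected in Sec.~\ref{S:ex}. Sec.~\ref{S:con} lists what remains open.

\section{General algorithm}\label{S:gen}

\subsection{Partially integrable systems and their linearization}

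All functions are complex analytic, and all statements are local, near generic points. After a linear change of $x$ we may assume $q(0,\dots,0,1)\ne0$. Rank the derivatives $D_t^ju^i_\alpha$ lexicographically by $(j,|\alpha|-\kappa_i,\alpha_M-\kappa_i)$. System (\ref{sys}) expresses each $D_tD_M^{\kappa_i}u^i$ through lower derivatives. There is one leading derivative per field, so there are no integrability conditions \cite{R}. Free coordinates on the infinitely prolonged system are therefore
\begin{equation}\label{coord}
t,\quad x,\quad \text{all } u^i_\alpha,\quad D_t^ju^i_\alpha\ \ (j\ge1,\ \alpha_M<\kappa_i).
\end{equation}

Let $K$ be the field of meromorphic functions, on a connected domain, of finitely many of these coordinates. Shrinking the domain extends $K$ but does not change any of the ranks below. Put $\cD=K[D_1,\dots,D_M]$, and let $R=K[\xi_1,\dots,\xi_M]$ be its ring of symbols.

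For $H\in K$ write $dH=d_VH+(D_tH)\,dt+\sum(D_mH)\,dx_m$. The form $d_VH$ is the linearization of $H$. Such forms span the $K$-space $\cC$ of contact forms. Total derivatives act on forms as Lie derivatives, and $D_t$, $D_m$ commute with $d_V$. The \emph{$t$-order} of a contact form is the largest $j$ occurring in its expression in the coordinates (\ref{coord}).

The forms of $t$-order zero make up a free $\cD$-module $\cS$ with generators $e^i=d_Vu^i$. We give $e^i_\alpha=D^\alpha e^i$ the level $|\alpha|-\kappa_i$. The level $k$ symbol of $\sum c^\alpha_ie^i_\alpha$ is the row with entries $\sum_{|\alpha|=\kappa_i+k}c^\alpha_i\xi^\alpha$, and the principal symbol is the highest nonzero one. Independence and rank of symbols are taken over $K(\xi)$. For a submodule or quotient $\cX$ of a module filtered by level, $\cX[k]$ denotes the part of level at most $k$ in the induced filtration.

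\medskip\noindent{\bf Definition.} System (\ref{sys}) is \emph{partially integrable at level $k$} if there are spatial functions $I_1,\dots,I_M,J_1,\dots,J_N$ of level at most $k$ such that
\begin{itemize}
\item[(a)] $\det(D_mI_l)\ne0$;
\item[(b)] the total Jacobians $\partial(I_1,\dots,I_M,J_a)/\partial(t,x)$ vanish by virtue of (\ref{sys});
\item[(c)] the forms $\theta_a=d_VJ_a-\sum_lc_{al}\,d_VI_l$, where $D_mJ_a=\sum_lc_{al}D_mI_l$, have independent principal symbols.
\end{itemize}

By (a) and (b), each solution in the domain considered satisfies an $M$-dimensional system
\begin{equation}\label{red}
J_a=C_a(I_1,\dots,I_M),\qquad a=1,\dots,N,
\end{equation}
where the functions $C_a$ are fixed by the initial data. Condition (c) says that (\ref{red}) has a nondegenerate symbol. The passage back from (\ref{red}) to (\ref{sys}) is described after Theorem 1.

Introduce the column of forms $\eta=\bP e$ and the module $\cV_0=\{G\eta: G\in\cD^N\}$. Applying $d_V$ to (\ref{sys}) gives
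\begin{equation}\label{lin}
D_t\eta^a=d_Vf^a+\sum_{i,\alpha}\Big((D_tP^{a\alpha}_i)\,e^i_\alpha-(D_tu^i_\alpha)\,d_VP^{a\alpha}_i\Big),
\end{equation}
where the sum lies in $\cS[0]$.

\medskip\noindent{\bf Lemma 1.} {\it Let $L'=D_t+\sum h'^mD_m$ with any $h'^m\in K$.
\begin{itemize}
\item[(i)] Each $\theta\in\cS[k]$ is uniquely a sum $G\eta+\sum_{\alpha_M<\kappa_i}c^\alpha_ie^i_\alpha$, and both terms lie in $\cS[k]$. The level of $G\eta$ is the order of $G$. Its principal symbol is $\sigma(G)P$, where $\sigma(G)$ is the principal symbol of $G$.
\item[(ii)] For $\theta\in\cS$, we have $L'\theta\in\cS$ if and only if $\theta\in\cV_0$.
\item[(iii)] If $\theta\in\cC$ has $t$-order $j\ge1$, then $L'\theta$ has $t$-order $j+1$.
\end{itemize}}

\noindent{\it Proof.} The $i$-th component of $P(0,\dots,0,1)^{-1}\eta$ is $D_M^{\kappa_i}e^i$ plus terms of lower rank. The spatial derivatives of these components, together with the $e^i_\alpha$ having $\alpha_M<\kappa_i$, thus arise from the standard basis of $\cS$ by a unitriangular change which respects levels. With (\ref{nondeg}), this gives (i).

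The operators $D_m$ do not raise the $t$-order, so in (ii) and (iii) we may take $L'=D_t$. By (\ref{lin}), $D_t\cV_0\subset\cS$. For $\alpha_M<\kappa_i$, the operator $D_t$ sends the basis form $D_t^je^i_\alpha$ to the basis form $D_t^{j+1}e^i_\alpha$. Both claims follow. $\Box$

\medskip\noindent{\bf Lemma 2.} {\it If (\ref{sys}) is partially integrable, then $f$ has level at most one and there are functions $h^1,\dots,h^M$ such that
\begin{equation}\label{A}
\sum_{|\alpha|=\kappa_i+1}\frac{\partial f^a}{\partial u^i_\alpha}\,\xi^\alpha=-\Big(\sum_mh^m\xi_m\Big)P^a_i(\xi)\qquad\text{for all }a,i.
\end{equation}
The operator $L=D_t+\sum h^mD_m$ annihilates all $I_l$, $J_a$ and $\theta_a$.}

\medskip\noindent{\it Proof.} By (a), there are unique $h^m\in K$ with $LI_l=0$ for all $l$. By (b), $LJ_a=0$. Hence $\theta_a=dJ_a-\sum c_{al}\,dI_l$ and $L\theta_a=-\sum(Lc_{al})\,dI_l$. The last form is a contact form, so it vanishes by (a).

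By Lemma 1, $\theta_a=G_a\eta$, and by (c) the rows $\sigma(G_a)$ are independent. The form $G_aL\eta=-[L,G_a]\eta$ has level at most $\operatorname{ord}G_a$. If the column $L\eta$ had top level $r>0$, all rows $\sigma(G_a)$ would annihilate its nonzero matrix of level $r$ symbols. This is impossible, so $L\eta^a\in\cS[0]$. By (\ref{lin}), this means that $f$ has level at most one and (\ref{A}) holds. $\Box$

\medskip
We refer to the conclusion on $f$ in Lemma 2 as \emph{condition} (A), and assume it for the rest of Sec.~\ref{S:gen}. It determines $h$ as a spatial function of level at most one. Put $k_0=0$ if $h$ has level zero, as in (\ref{zen}), and $k_0=1$ otherwise.

Condition (A) is equivalent to $L\eta^a\in\cS[0]$. Let $B(\xi)$ be the matrix whose rows are the level zero symbols of the forms $L\eta^a$. The commutator $\delta=[L,\cdot\,]$ is a derivation of $\cD$ which does not raise the order. On $R$ it acts by
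\[
\delta c=Lc\quad(c\in K),\qquad \delta\xi_m=-\sum_l(D_mh^l)\,\xi_l .
\]
Since $L(G\eta)=(\delta G)\eta+GL\eta$, we have
\begin{equation}\label{level}
L\,\cV_0[k]\subset\cS[k].
\end{equation}

\subsection{The cascade and the construction of integrals}

Define
\[
\cV_j=\{\theta:\ \theta,L\theta,\dots,L^j\theta\in\cV_0\},\qquad \cV=\bigcap_{j\ge0}\cV_j,\qquad \cT=\cS/\cV_0 .
\]
The Leibniz rule $L^j(G\theta)=\sum_i\binom ji(\delta^{j-i}G)L^i\theta$ shows that $\cV_j$ is a $\cD$-module. It also shows that the map
\[
\phi_j:\cV_j\to\cT,\qquad \phi_j(\theta)=L^{j+1}\theta \bmod \cV_0,
\]
is $\cD$-linear. Its kernel is $\cV_{j+1}$, and by (\ref{level}) it does not raise the level. Let $\cT_j$ be its image. Since $\phi_{j+1}(\theta)=\phi_j(L\theta)$, we obtain a decreasing chain
\begin{equation}\label{cascade}
\cT\supset\cT_0\supset\cT_1\supset\cdots,\qquad \cT_j\cong\cV_j/\cV_{j+1}.
\end{equation}
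We call it the \emph{cascade}. It \emph{terminates} if some $\cT_s$ vanishes, in which case $\cV=\cV_s$. The modules $\cT_j$ replace the Laplace invariants. They are defined for every system satisfying (A), since $\cV_j$ is not required to be free.

\medskip\noindent{\bf Theorem 1.} {\it Let $k\ge k_0$. System (\ref{sys}) is partially integrable at level $k$ if and only if the principal symbols of the elements of $\cV[k]$ have rank $N$.}

\medskip\noindent{\it Proof.} Necessity follows from Lemmas 1 and 2, which give $\theta_a\in\cV[k]$. We prove sufficiency in three steps.

\emph{Step 1.} Let $\Omega$ be the space of all 1-forms, and put
\[
\Omega_k=\cS[k]\oplus\langle dt,dx_1,\dots,dx_M\rangle,\qquad \omega^m=dx_m-h^mdt .
\]
The space $\Omega_k$ is spanned by the differentials of the spatial coordinates of level at most $k$, including $t$ and $x$. The forms which vanish on $L$ make up $\Omega^L=\cC\oplus\langle\omega^1,\dots,\omega^M\rangle$. Let $\cW$ be the sum of all finite-dimensional $L$-stable subspaces of $\Omega^L$, and put $\cW_k=\cW\cap\Omega_k$.

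Take $\omega=\theta+\sum c_m\omega^m\in\cW$ with $\theta\in\cC$. Since $L\omega^m=d_Vh^m+\sum_l(D_lh^m)\omega^l$, the contact part of $L\omega$ is $L\theta+\sum c_md_Vh^m$, where $d_Vh^m\in\cS[k_0]$. If $\theta\notin\cS$, then by Lemma 1(iii) the $t$-orders of the contact parts of $L^r\omega$ are unbounded, which is impossible. So $\theta\in\cS$. The same argument applied to $L\omega$ gives $L\theta\in\cS$, whence $\theta\in\cV_0$. Using (\ref{level}), we conclude that
\[
L\cW_k\subset\cW_k,\qquad \cW\cap\cC=\cV,\qquad \cW_k\cap\cC=\cV[k].
\]

\emph{Step 2.} We show that the Pfaffian system $\cW_k$ is integrable. Exterior differentiation induces a $K$-linear map $\beta:\cW_k\to\Lambda^2(\Omega/\cW_k)$ which commutes with $L$. For $\omega\in\cW_k$ we have $i_Ld\omega=L\omega\in\cW_k$, so $\beta$ takes values in $\Lambda^2(\Omega^L/\cW_k)$.

Let $U\subset\Omega^L/\cW_k$ be the span of the contractions $i_\lambda\beta(\omega)$, where $\omega\in\cW_k$ and $\lambda$ is a linear functional on $\Omega^L/\cW_k$. Then $U$ is finite-dimensional, and $\beta$ takes values in $\Lambda^2U$. The map $\lambda'=L\circ\lambda-\lambda\circ L$ is again a linear functional, and
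\[
L\,i_\lambda\beta(\omega)=i_{\lambda'}\beta(\omega)+i_\lambda\beta(L\omega).
\]
Thus $U$ is $L$-stable, and so $U\subset\cW/\cW_k$. It follows that $U\to\Omega/\Omega_k$ is injective, and hence so is $\Lambda^2U\to\Lambda^2(\Omega/\Omega_k)$. But $\Omega_k$ is spanned by exact forms, so $\beta(\omega)$ maps to zero in $\Lambda^2(\Omega/\Omega_k)$. Therefore $\beta=0$.

A basis of $\cW_k$ involves finitely many coordinates, so the Frobenius theorem gives a basis $dH_1,\dots,dH_r$. Since $dH_b\in\Omega_k\cap\Omega^L$, each $H_b$ is a spatial function of level at most $k$ with $LH_b=0$.

\emph{Step 3.} The matrix $(D_mH_b)$ has rank $M$. Otherwise a nonzero field $X=\sum X^mD_m$ would annihilate every $H_b$. It would then preserve $\cW_k\cap\cC=\cV[k]\ne0$. This is impossible, because $X$ raises the level of every nonzero element of $\cS$.

Choose $I_1,\dots,I_M$ among the $H_b$ so that (a) holds. For each remaining $H_b$, subtract from $dH_b$ the combination of the $dI_l$ which has the same horizontal part. The resulting contact forms are a basis of $\cV[k]$. Applying powers of $D_1$ to elements of lower level, we see that the level $k$ symbols of $\cV[k]$ have rank $N$. Hence $N$ of these basis forms have independent level $k$ symbols. Take the corresponding $H_b$ as $J_1,\dots,J_N$. Then (c) holds, and (b) follows from $LI_l=LJ_a=0$. $\Box$

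\medskip\noindent{\bf Remark} (return to the original system). Let $H$ be one of the functions $I_l,J_a$. By Step 1, $d_VH=G_H\eta$, and the division in Lemma 1(i) shows that $G_H$ has spatial coefficients. For an arbitrary function $u$, the $t$-derivatives cancel in $LH-G_HE$. This difference is thus a spatial function which vanishes by virtue of (\ref{sys}), so
\begin{equation}\label{off}
LH=G_HE\qquad\text{identically.}
\end{equation}

Let $u$ be an analytic solution of (\ref{red}) on which (a) and (c) hold. Applying $L$ to (\ref{red}) gives $G_aE=0$, $a=1,\dots,N$, where $\theta_a=G_a\eta$. This is a linear homogeneous system for $E$, of order at most $k$ and with nondegenerate symbol. Suppose that $E$ and its derivatives of order less than $k$ vanish on a noncharacteristic hypersurface. The lowest term of the transversal Taylor series of $E$ is then annihilated by an invertible matrix, so $E=0$.

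Thus (\ref{sys}) is equivalent to (\ref{red}) together with conditions on one hypersurface. For $k=0$ there are no such conditions.

\subsection{Termination of the cascade}

We use the following standard facts \cite[Appendix D]{HTT}. Let $\cX$ be a finitely generated $\cD$-module with a good filtration. The induced filtrations on submodules and quotients are good. The support of the $R$-module $\gr\cX$, and its lengths at the minimal primes of the support, do not depend on the filtration. In a short exact sequence the middle support is the union of the other two, and the lengths add.

If the support is not the whole space, put
\[
\chi(\cX)=\prod_p p^{\,\operatorname{length}(\gr\cX)_{(p)}},
\]
where $p$ runs over the irreducible polynomials up to factors in $K$. Then $\chi$ is multiplicative in exact sequences. By the usual formula for the leading term of a Hilbert polynomial,
\begin{equation}\label{hilb}
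\dim_K\cX[k]=\frac{\deg\chi(\cX)}{(M-1)!}\,k^{M-1}+o(k^{M-1}).
\end{equation}
If $\gr\cX=R^N/\mathfrak v$, then $\chi(\cX)$ is the greatest common divisor of the determinants formed from $N$ rows in $\mathfrak v$. This follows from the Smith normal form over each $R_{(p)}$. In particular, $\chi(\cT)=q$.

Put $\kappa=\max(1,\kappa_1,\dots,\kappa_N)$.

\medskip\noindent{\bf Lemma 3.} {\it For a nonzero submodule $\cX\subset\cT$, the polynomial $\chi(\cX)$ is a nonconstant divisor of $q$, and}
\[
\dim_K\cX[k]\le\deg\chi(\cX)\binom{k+\kappa+M-1}{M-1}\qquad(k\ge0).
\]

\noindent{\it Proof.} Multiplicativity gives $\chi(\cX)\mid q$. By Lemma 1(i), $\gr\cT$ is a free module over $R'=K[\xi_1,\dots,\xi_{M-1}]$. Its generators are the classes of $D_M^je^i$, $0\le j<\kappa_i$, and they have degrees at least $-\kappa$.

The submodule $\gr\cX$ has some rank $r\ge1$ over $R'$. Comparison with (\ref{hilb}) gives $r=\deg\chi(\cX)$. This submodule projects injectively onto a suitable set of $r$ coordinates. Each coordinate contributes at most $\binom{k+\kappa+M-1}{M-1}$ dimensions in degrees up to $k$. $\Box$

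\medskip\noindent{\bf Theorem 2.} {\it A system (\ref{sys}) satisfying (A) is partially integrable at some level if and only if its cascade terminates. In that case put $g=\prod_j\chi(\cT_j)$ and $d=\deg g$. The least level satisfies}
\begin{equation}\label{bound}
d/N\le k_{\min}\le k_*:=\max\{k_0,\ Md+(M-1)(\kappa-1)\}.
\end{equation}

\noindent{\it Proof.} Identify $\cV_0$ with $\cD^N$ by $G\eta\leftrightarrow G$. Put $\cQ=\cV_0/\cV$ and $\mathfrak v=\gr\cV\subset R^N$.

Let the system be partially integrable at level $k$. Then $\mathfrak v$ contains the $N$ independent rows $\sigma(G_a)$. So $\chi(\cQ)$ is defined and divides their determinant, which has degree at most $Nk$. By (\ref{cascade}), every product $\chi(\cT_0)\cdots\chi(\cT_j)$ divides $\chi(\cQ)$. By Lemma 3, only finitely many $\cT_j$ are nonzero. Hence the cascade terminates, $\chi(\cQ)=g$, and $d\le Nk$.

Conversely, let the cascade terminate. Since $\phi_j$ does not raise the level, Lemma 3 gives
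\[
\dim\frac{\cV_0[k]}{\cV[k]}=\sum_j\dim\frac{\cV_j[k]}{\cV_{j+1}[k]}\le\sum_j\dim\cT_j[k]\le d\binom{k+\kappa+M-1}{M-1}.
\]
Take $k=Md+(M-1)(\kappa-1)$. Then
\begin{align*}
\binom{k+M}{M}\Big/\binom{k+\kappa+M-1}{M-1}
&=\frac{k+1}{M}\prod_{i=2}^M\Big(1-\frac{\kappa-1}{k+\kappa-1+i}\Big)\\
&\ge\frac{k+1-(M-1)(\kappa-1)}{M}>d .
\end{align*}
Scalar operators of order at most $k$ form a space of dimension $\binom{k+M}{M}$. Hence for each $a$ there is a nonzero such operator $\Gamma_a$ with $\Gamma_a\eta^a\in\cV[k]$. These $N$ forms have independent principal symbols, and Theorem 1 applies at level $k_*$. $\Box$

\subsubsection{The stopping rule}

In Theorem 2 the number $d$ is known only after the cascade has stopped. We now compute it beforehand, from the rational function
\begin{equation}\label{rho}
\rho(\xi)=-\operatorname{tr}\big(B(\xi)P(\xi)^{-1}\big),
\end{equation}
which is homogeneous of degree zero.

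Let $q_1,\dots,q_r$ be the distinct irreducible factors of $q$. Call $q_i$ \emph{frozen} if it divides $\delta q_i$. For example, the symbol of a spatial vector field $Y$ is frozen exactly when $[L,Y]$ is proportional to $Y$. For $M=1$ every factor is frozen, whereas for $M\ge2$ and generic coefficients none is.

\medskip\noindent{\bf Theorem 3.} {\it Let (\ref{sys}) satisfy (A), and let $q$ have no frozen factor. If the system is partially integrable, then
\begin{equation}\label{res}
\rho=c_0+\sum_{i=1}^r m_i\frac{\delta q_i}{q_i},\qquad c_0\in K,\quad m_i\in\{0,1,2,\dots\}.
\end{equation}
Such a representation is unique. Suppose that it exists, put
\[
s=\max_i m_i,\qquad d=\sum_im_i\deg q_i
\]
(both zero if $r=0$), and define $k_*$ by (\ref{bound}). Then the following are equivalent:
\begin{itemize}
\item[(i)] the system is partially integrable at some level;
\item[(ii)] $\cT_s=0$;
\item[(iii)] the system is partially integrable at level $k_*$;
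\item[(iv)] the principal symbols of $\cV[k_*]$ have rank $N$.
\end{itemize}
No reduction has level less than $d/N$.}

\medskip\noindent{\it Proof.} Since $q_i$ is not frozen, $\delta q_i/q_i$ has a pole along $q_i=0$, and it has no other pole. This proves uniqueness.

Let the system be partially integrable, and keep the notation of the proof of Theorem 2. Take $G\eta\in\cV$ of level $k$ and put $c=\sigma(G)$. The form $L(G\eta)=(\delta G)\eta+GL\eta$ lies in $\cV[k]$ and has level $k$ symbol $(\delta c)P+cB$. Therefore
\begin{equation}\label{transport}
c\in\mathfrak v\quad\Longrightarrow\quad \delta c+cBP^{-1}\in\mathfrak v .
\end{equation}

Let $\Delta$ be the determinant of $N$ rows in $\mathfrak v$. Apply (\ref{transport}) to one row at a time and add the $N$ resulting determinants. The sum is $\delta\Delta-\rho\Delta$. Since $g=\chi(\cQ)$ is the greatest common divisor of all determinants from $\mathfrak v$, this sum is a polynomial divisible by $g$.

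Given an irreducible $p\in R$, choose $\Delta=g\Delta_1$ with $p\nmid\Delta_1$. Then
\[
\frac{\delta g}{g}-\rho=\frac{\delta\Delta-\rho\Delta}{g\Delta_1}-\frac{\delta\Delta_1}{\Delta_1}
\]
has no pole along $p=0$. As $p$ is arbitrary, $\delta g/g-\rho$ is a polynomial. It is homogeneous of degree zero, so it belongs to $K$. By Lemma 3, $g=\prod_j\chi(\cT_j)$ has the form $\prod q_i^{m_i}$ with integers $m_i\ge0$. This proves (\ref{res}) and shows that the present $d$ is the $d$ of Theorem 2. The lower bound and the implication (i)$\Rightarrow$(iii) follow.

If $\cT_j\ne0$, then some $q_i$ divides $\chi(\cT_j)$. By (\ref{cascade}) it also divides $\chi(\cT_0),\dots,\chi(\cT_{j-1})$, so $m_i\ge j+1$. Hence $\cT_s=0$, and (i) implies (ii).

Finally, (ii) implies (i) by Theorem 2, (iii) implies (i) trivially, and (iii) is equivalent to (iv) by Theorem 1. $\Box$

\medskip\noindent{\bf Remark} (the finite test). One checks (A), then (\ref{res}), and then computes $\cV[k_*]$ from the recursion
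\[
\cV_{j+1}[k_*]=\{\theta\in\cV_j[k_*]:\ L\theta\in\cV_j[k_*]\}.
\]
Each step takes the kernel of a $K$-linear map. The chain is constant after its first repetition, so at most $N\binom{k_*+M}{M}$ steps are needed. The test uses differentiation, factorization of $q$ and linear algebra, and no differential equation has to be solved. For rational coefficients over $\mathbb Q$ it is an algorithm. If the answer is positive, the functions $I_l$, $J_a$ are first integrals of a finite-dimensional Frobenius system.

\subsubsection{The exact level for scalar equations}

Absence of frozen factors means that the cone
\[
\Sigma=\{\xi:\ q=\delta q=\delta^2q=\dots=0\},
\]
taken over the algebraic closure of $K$, has codimension at least two. Indeed, a frozen factor divides every $\delta^jq$, while a nonfrozen factor of multiplicity $j$ does not divide $\delta^jq$. One more unit of codimension, which is possible for $M\ge3$, closes the gap in (\ref{bound}).

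\medskip\noindent{\bf Theorem 4.} {\it Let $N=1$, let (\ref{sys}) be partially integrable with $d\ge1$, and let $\operatorname{codim}\Sigma\ge3$. Then $k_{\min}=d$.}

\medskip\noindent{\it Proof.} Write $\cV=\cI\eta$, where $\cI\subset\cD$ is a left ideal. Then $\gr\cI=g\mathfrak a$ for a homogeneous ideal $\mathfrak a\subset R$. For $a\in\mathfrak a$, (\ref{transport}) and (\ref{res}) give
\[
\delta(ga)-\rho ga=g(\delta a-c_0a)\in g\mathfrak a .
\]
So $\mathfrak a$ is $\delta$-stable, and in characteristic zero so is its radical. By (\ref{cascade}), the support of $\gr\cQ=R/g\mathfrak a$ lies in $q=0$. The radical of $\mathfrak a$ therefore contains $q$ and all $\delta^jq$. Thus $\mathfrak a=R$ or $\mathfrak a$ has height at least three. In either case
\begin{equation}\label{ext}
\operatorname{Hom}_R(\mathfrak a,R)=R,\qquad \operatorname{Ext}^1_R(\mathfrak a,R)=0 .
\end{equation}

We first lift the map $ga\mapsto a$ to a homomorphism $\psi:\cI\to\cD$. Take a filtered resolution $F_2\to F_1\to F_0\to\cI$ by finitely generated free modules whose graded complex resolves $g\mathfrak a$ \cite[Appendix D]{HTT}. Lift the given map to an element of $\operatorname{Hom}(F_0,\cD)$. The coboundary of this lift has lower filtration degree. Its symbol is a cocycle, hence a coboundary by (\ref{ext}). A correction of the lift by lower terms therefore lowers the degree of its coboundary again. Degrees are bounded below, so finitely many corrections give $\psi$.

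Since $\gr\psi$ is injective, so is $\psi$, and its image $\cI'$ has $\gr\cI'=\mathfrak a$.

By (\ref{ext}), the leading symbol of any nonzero homomorphism $\cI'\to\cD$ is multiplication by a polynomial. Subtracting right multiplication by an operator with that symbol lowers the degree, which cannot become negative unless the homomorphism vanishes. So every such homomorphism is a right multiplication. Applied to $\psi^{-1}$, this gives $\cI=\cI'G$ with $\sigma(G)=g$.

The submodule $\cD G/\cI\cong\cD/\cI'$ of $\cQ$ has $\chi=1$. A nonzero submodule of $\cQ$, however, maps nontrivially to some $\cT_j$, and so has nonconstant $\chi$ by Lemma 3. Hence $\cI=\cD G$. Thus $G\eta\in\cV[d]$, and Theorem 1 gives a reduction of level $d$. By (\ref{bound}) there is no lower one. $\Box$

\section{Examples of PDEs and their reductions}\label{S:ex}

\subsection{Example 1: reductions of level zero}

We first locate the systems of \cite{Z} within the cascade. Their fields $v=(u,w)$ have $\kappa_i=1$ for $u$ and $\kappa_i=0$ for $w$. Let $N$ be the total number of fields, and assume (\ref{nondeg}). Condition (A) holds with $k_0=0$.

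The linear equations imposed in \cite[Theorem 1]{Z} on a function $F$ of level zero state that $LF=\sum_iF_{v^i}E^i$ identically. The compatibility conditions of \cite[Sec.~2.2]{Z} state that these equations have $M+N$ independent solutions. The differentials of these solutions then span $\langle\eta^a,\omega^m\rangle$. This space is therefore $L$-stable, so $L\eta^a\in\cV_0$ and $\cT_0=0$.

Conversely, if $\cT_0=0$, Theorem 1 gives $M+N$ independent integrals of level zero. They satisfy (\ref{off}), and comparing the coefficients of $v^i_t$ gives $G_F=(F_{v^i})$. Thus the conditions of \cite{Z} are equivalent to $\cT_0=0$.

By Theorem 3, if no factor is frozen and $\rho$ has no poles, these conditions are necessary for a reduction of any order. For instance, the equation
\[
(u_{x_1}+uu_{x_2})_t=\gamma(u)
\]
has $q=\xi_1+u\xi_2$, $\delta q=u_t\xi_2$, $L\eta=\gamma'(u)e$ and $\rho=0$. It is partially integrable if and only if $\gamma$ is constant.

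The conclusion of \cite{Z} asks for an improvement of the method which would integrate
\[
v_t+v(v_{x_1}+v_{x_2})=\nu(v_{x_1x_1}+v_{x_2x_2}),\qquad \nu\ne0 .
\]
Here $\kappa_1=0$ and $f$ has level two. By Lemma 2, this equation has no reduction (\ref{red}) of any order.

\subsection{Example 2: equations attaining the bounds}

Let $M\ge2$ and let $n\ge0$ be an integer. Let $Y$ be a first order spatial operator with coefficients depending on $t,x$ and with symbol $q=\sum_mt^{m-1}\xi_m$. Consider
\begin{equation}\label{sharp}
(Yu)_t+nZu=0,\qquad Z=[D_t,Y].
\end{equation}
Here $L=D_t$, $\eta=Ye$, $L\eta=-nZe$ and $\rho=n\,\delta q/q$. The factor $q$ is not frozen, so $d=n$.

\paragraph{The lower bound.} Take $Y=\sum_mt^{m-1}D_m$. Then $Y$ and $Z$ commute, and
\[
D_t(Y^{n+1}u)=Y^n\big((Yu)_t+nZu\big)=0 .
\]
The reduction $Y^{n+1}u=C(x)$ has level $n$, so $k_{\min}=d$. For $M=2$, $n=1$ this is, up to a change of variables, the equation of Dini discussed in \cite[Sec.~3]{T}.

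\paragraph{The upper bound.} Take $M=2$, $Z=D_2+x_1$ and $Y=D_1+tZ$, so that $[Y,Z]=1$. We claim that $k_{\min}=2n=Md$.

By Lemma 2, a reduction of level $k$ yields a nonzero $G\in\cD$ of order at most $k$ with $L(G\eta)=0$, that is,
\begin{equation}\label{Geq}
(\delta G)Y=nGZ .
\end{equation}
Write $G=\sum G_{ij}Z^iY^j$ with $G_{ij}\in K$, and give $Z^iY^j$ the weight $j-i$. On the algebra $\mathbb C\langle Y,Z\rangle$ we have $\delta w=\frac12[w,Z^2]$, since this holds for $w=Y$ and $w=Z$.

In (\ref{Geq}), the terms containing $D_tG_{ij}$ raise the weight by one, and all other terms lower it by one. The lowest weight component of $G$ therefore satisfies linear algebraic equations with constant coefficients. So there is a nonzero $w=\sum_{j-i=r}w_{ij}Z^iY^j$, with $w_{ij}\in\mathbb C$ and of order at most $k$, such that
\begin{equation}\label{weq}
wZ^2Y-Z^2wY=2n\,wZ .
\end{equation}

Use the faithful representation $Y=d/dz$, $Z=z$. Then $wz^l=b(l)z^{l-r}$, where $b(l)=\sum w_{ij}\,l(l-1)\cdots(l-j+1)$. Equation (\ref{weq}) becomes
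\[
(l-2n)\,b(l+1)=l\,b(l-1).
\]
One solution is $b(l)=(l-1)(l-3)\cdots(l-2n+1)$. The ratio of two polynomial solutions is a rational function of period two, so this solution is unique up to a constant factor.

Since $b(0)\ne0$, a term with $j=0$ occurs in $w$, and hence $r\le0$. Since $\deg b=n$, a term with $j=n$ occurs, and its order is $2n-r\ge2n$. Thus $k\ge2n$.

For $r=0$, the operator $w=b(ZY)$ solves (\ref{Geq}). It gives the reduction
\[
(ZY-1)(ZY-3)\cdots(ZY-2n+1)\,Yu=C(x_1,x_2)
\]
of level $2n$, which proves the claim.

For $M=2$ the two choices of $Y$ have the same $h$, $P$ and $B$. These data therefore cannot locate $k_{\min}$ more precisely than in the interval $[d,2d]$.

\paragraph{A frozen factor.} The hypothesis of Theorem 3 cannot be omitted. The classical equation
\[
u_{tx_1}=\frac{n(n+1)}{(t+x_1)^2}\,u
\]
has $P=\xi_1$ and $B=0$ for every $n$. Its Laplace invariants are $\lambda_j=\big(n(n+1)-j(j+1)\big)(t+x_1)^{-2}$, and its Laplace chain has length $n$ \cite[Example 1]{T}. Here $\cT_j$ is generated by the class of $\lambda_0\cdots\lambda_j\,e$. Hence $\cT_j=\cT$ for $j<n$ and $\cT_n=0$. Theorem 2 gives $k_{\min}\ge n$, although $\rho=0$.

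\subsection{Example 3: a new family of nonlinear systems}

We now prove the statements made about (\ref{nl}). Put $Y=D_1+vD_2$ and $y=\xi_1+v\xi_2$. The system has the form (\ref{sys}) with $f=0$, $L=D_t$ and
\[
\eta^1=d_V(Yv),\qquad \eta^2=d_V(Yu)+n(u_{x_2}e^v-v_{x_2}e^u),
\]
where $e^v=d_Vv$ and $e^u=d_Vu$. For $n\ne0$ the matrix multiplying $(v_t,u_t)$ is invertible, so the system can also be written as (\ref{zen}). Linearization gives
\[
L\eta^1=0,\qquad L\eta^2=n\big(u_tD_2e^v-v_tD_2e^u+u_{tx_2}e^v-v_{tx_2}e^u\big).
\]
Thus $P=\operatorname{diag}(y,y)$, $\delta y=v_t\xi_2$ and $\rho=n\,\delta y/y$. By Theorem 3, a reduction requires $n\in\{0,1,2,\dots\}$, and then $d=n$.

Let $n$ be such an integer, and put $c=Yv$. Use $(v,x_1,x_2)$ as independent variables, with the commuting derivatives
\[
\partial_v=v_t^{-1}D_t,\qquad \partial_m=D_m-v_{x_m}\partial_v .
\]
Then $Y=\partial_1+v\partial_2+c\,\partial_v$, and (\ref{nl}) reads
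\[
\partial_vc=0,\qquad \partial_v(Yu)+n\,\partial_2u=0 .
\]

Let $\Gamma=\sum_{j=0}^nv^j\Gamma_j$. Here the $\Gamma_j$ are operators in $\partial_1,\partial_2$ of order at most $2n$, with coefficients in the field generated by $c$ and its $x$-derivatives. Denote $v$-derivatives of $\Gamma$ by primes, and put $J=\Gamma(Yu)-\Gamma'(cu)$. Then
\[
\partial_vJ=\big(\Gamma'\circ(\partial_1+v\partial_2)-n\,\Gamma\circ\partial_2-\Gamma''\circ c\big)u .
\]
The coefficient of $v^n$ on the right cancels. So $\partial_vJ=0$ follows from $n\binom{2n+3}{2}$ homogeneous linear algebraic equations for the $(n+1)\binom{2n+2}{2}$ coefficients of $\Gamma$. There are $n+1$ more unknowns than equations, so a solution $\Gamma\ne0$ exists.

The equation for $u$ has the form $c\,\partial_v^2u+\dots=0$, so the derivatives $\partial^\alpha u$ and $\partial^\alpha\partial_vu$ are unconstrained. The part of $J$ containing the latter is $\Gamma(c\,\partial_vu)\ne0$. Hence $J$ depends on $u$.

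Since $D_tJ=0$, Step 1 in the proof of Theorem 1 gives $d_VJ\in\cV$. Thus $d_VJ=G_1\eta^1+G_2\eta^2$ with $G_2\ne0$. The forms $\eta^1$ and $G_2\eta^2$ lie in $\cV$ and have independent symbols. By Theorem 1 the system is partially integrable, and by Theorem 3 we have $k_{\min}\le2n$.

In any reduction, one of the two symbol rows in $\mathfrak v$ has a nonzero second entry. This entry is the determinant of that row with $(1,0)\in\mathfrak v$, up to sign, so it is divisible by $g=y^n$. Hence $k_{\min}\ge n$. In particular, no member of the family with $n\ge1$ satisfies the conditions of \cite{Z}.

For $n=1$ one may take $\Gamma=\partial_1+v\partial_2$. This gives $J=Y^2u-c_{x_2}u$, and the reduced system is
\[
Yv=C_1(x_1,x_2),\qquad Y^2u-u\,\partial_{x_2}C_1=C_2(x_1,x_2).
\]

\section{Conclusions}\label{S:con}

For systems (\ref{sys}) with nondegenerate symbol, reducibility to one dimension fewer is equivalent to condition (A) together with termination of the cascade (\ref{cascade}). The method of \cite{Z} is the case of termination at step zero. If no factor of $q$ is frozen, the residues of (\ref{rho}) bound the length of the cascade and the level of the lowest reduction. One finite computation then settles all orders at once.

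The results are local and analytic, and they leave three questions open. We have not treated the case $q\equiv0$. If $q$ has a frozen factor, Theorems 1 and 2 remain valid, but we have no stopping rule; this case includes the classical Laplace cascade in the plane. Finally, we have shown the bound $Md$ to be attained only for $M=2$. For $M\ge3$, outside the setting of Theorem 4, we do not know the best constant.

\end{document}
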